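\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\md}{mid}
\DeclareMathOperator*{\argmin}{argmin}

\begin{document}

\title{Sharp Rates of Asymptotic Regularity for the Composition\\ of Two Firmly Nonexpansive Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the optimal rate of asymptotic regularity for the composition of two firmly nonexpansive mappings in CAT$(0)$ spaces. If the starting point lies within distance $b$ of a fixed point of the composition, then the worst-case length of the $n$th step is asymptotic to $b\sqrt{2/(en)}$, exactly as in the Euclidean plane, and the steps of each orbit are square summable. The previously known rate was exponential in the inverse of the accuracy. We also treat compositions without fixed points, and we extend asymptotic regularity, with the optimal exponent, and $\Delta$-convergence to Busemann convex $p$-uniformly convex spaces.
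\end{abstract}

\section{Introduction}

Many splitting methods apply two firmly nonexpansive mappings $T_1$ and $T_2$ in turn. Standard instances are the alternating projections onto two convex sets and the alternating use of the resolvents of two convex functions. In these problems the mappings often have no common fixed point, and the solutions correspond to fixed points of $S=T_2\circ T_1$. Progress along an orbit $x_n=S^nx_0$ is measured by $D_n=d(x_n,x_{n+1})$, and a rate of convergence of $(D_n)$ to $0$ is called a rate of asymptotic regularity.

In Hilbert spaces $S$ is averaged, so $\sum D_n^2<\infty$ whenever $S$ has a fixed point. In uniformly convex Banach spaces one can use instead the strongly nonexpansive mappings of Bruck and Reich \cite{BR}. Bauschke \cite{Bau} proved that any finite composition of projections in a Hilbert space is asymptotically regular, even without fixed points. Bauschke and Moursi \cite{BM} bounded the minimal displacement of compositions of firmly nonexpansive mappings, and rates in this setting are due to Kohlenbach \cite{Koh} and Sipo\c{s} \cite{Sip2}. All these arguments use the linear structure.

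Ariza-Ruiz, L\'opez-Acedo and Nicolae \cite{ALN} studied compositions in geodesic spaces. In $p$-uniformly convex spaces they proved asymptotic regularity and $\Delta$-convergence when the mappings have a common fixed point. For two mappings with their property $(P_2)$ in a CAT$(0)$ space, they showed that $\fix(S)\ne\emptyset$ is enough \cite[Theorems 3.6 and 4.4]{ALN}, and they asked for a quantitative version. Kohlenbach, L\'opez-Acedo and Nicolae \cite{KLN} gave one: if $d(x_0,u)\le b$ for some $u\in\fix(S)$, then $D_n\le\eps$ after about $(b/\eps)^2\,2^{4b/\eps}$ steps. To our knowledge this is still the best bound for general mappings. Quadratic rates are known when a convex function decreases along the orbit, namely for resolvents (\cite{Ban} and \cite[Corollary 3.8]{ALN}) and for projections, where Lytchak and Petrunin \cite{LP} obtained $D_n=o(1/\sqrt n)$. The latter authors also found three projections in a CAT$(0)$ space whose composition is not asymptotically regular. Thus two is the largest number of mappings for which a general theory is possible.

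The aim of this paper is to find the optimal rate for two mappings. In Section \ref{sec-reg} we first show that $4b^2/(\pi\eps^2)$ steps suffice. Our main result, Theorem \ref{thm-main}, states that the number of steps needed in the worst case is
\[
\Big(\frac2e+o(1)\Big)\frac{b^2}{\eps^2}\qquad\text{as }\eps/b\to0,
\]
and that $\sum D_n^2<\infty$ for each orbit. The main new tool is a second orbit, started at the midpoint of a step of the first one, which replaces averagedness. We then drop the assumption $\fix(S)\neq\emptyset$: the steps always converge to the minimal displacement of $S$, and if each $T_i$ has a fixed point, then $D_n=O(n^{-1/4})$, which is optimal as a uniform bound. Finally, we obtain the optimal order $n^{-1/p}$ in $p$-uniformly convex spaces that are Busemann convex. Section \ref{sec-conv} extends the convergence theorem of \cite{ALN} from CAT$(0)$ spaces to this class, allowing summable errors.

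\section{Preliminaries}

\subsection{Geodesic Spaces and Convexity}

We refer to \cite{BH} for geodesic and CAT$(\kappa)$ spaces. We write $(1-t)x\oplus ty$ for the point of a geodesic from $x$ to $y$ at distance $t\,d(x,y)$ from $x$, and $\md(x,y)$ for the case $t=1/2$.

\begin{definition}[\cite{NS}]
Let $1<p<\infty$ and $c>0$. A geodesic space $X$ is \emph{$p$-uniformly convex} with parameter $c$ if, for all $x,y,z\in X$ and $t\in[0,1]$,
\begin{equation}\label{puc}
d(z,(1-t)x\oplus ty)^p\le(1-t)d(z,x)^p+t\,d(z,y)^p-\frac c2\,t(1-t)d(x,y)^p.
\end{equation}
\end{definition}

Such a space is uniquely geodesic. It is \emph{Busemann convex} if
\begin{equation}\label{bus}
d(\md(x,y),\md(x',y'))\le\tfrac12\big(d(x,x')+d(y,y')\big)\quad\text{for all }x,y,x',y'\in X.
\end{equation}
The CAT$(0)$ spaces are those that satisfy \eqref{puc} with $p=c=2$. They are Busemann convex, and so is every $p$-uniformly convex normed space.

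In a complete $p$-uniformly convex space, every bounded sequence $(x_n)$ has a unique \emph{asymptotic center}, that is, a unique minimizer of $z\mapsto\limsup_n d(z,x_n)$ (see \cite[Section 2.1]{ALN}). The sequence \emph{$\Delta$-converges} to $x$ if $x$ is the asymptotic center of each of its subsequences.

Following Berg and Nikolaev \cite{BN}, we put
\[
\ip{xy}{uv}=\tfrac12\big(d(x,v)^2+d(y,u)^2-d(x,u)^2-d(y,v)^2\big).
\]
Then $\ip{xy}{uv}=\ip{uv}{xy}=-\ip{yx}{uv}$ and $\ip{xy}{uv}=\ip{xz}{uv}+\ip{zy}{uv}$. In a CAT$(0)$ space, Reshetnyak's inequality reads
\begin{equation}\label{cs}
\ip{xy}{uv}\le d(x,y)\,d(u,v).
\end{equation}

We need three elementary lemmas. The second is a metric form of Landau's inequality between derivatives.

\begin{lemma}\label{lem-mid}
In a $p$-uniformly convex space with parameter $c$, any points $x,y,z$ satisfy
\[
\frac c2\,d(z,\md(x,y))^p\le d(x,z)^p+d(y,z)^p-2\big(d(x,y)/2\big)^p.
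\]
\end{lemma}
\begin{proof}
Let $\mu=\md(x,y)$, $\nu=\md(z,\mu)$ and $h=d(x,y)/2$. Applying \eqref{puc} to bound $d(x,\nu)^p$ and $d(y,\nu)^p$, we get
\[
2h^p\le d(x,\nu)^p+d(y,\nu)^p\le\tfrac12\big(d(x,z)^p+d(y,z)^p\big)+h^p-\tfrac c4\,d(z,\mu)^p.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem-landau}
Let $q_0,\dots,q_N$ be points of a Busemann convex space and $\eta_j=d(q_{j+1},\md(q_j,q_{j+2}))$. Then
\[
d(q_0,q_1)\le\frac{d(q_0,q_N)}N+2\sum_{j=0}^{N-2}\eta_j.
\]
\end{lemma}
\begin{proof}
Let $h_j$ be the distance from $q_j$ to $(1-j/N)q_0\oplus(j/N)q_N$. By \eqref{bus}, $h_{j+1}\le\eta_j+(h_j+h_{j+2})/2$, that is, $h_{j+1}-h_j\le2\eta_j+(h_{j+2}-h_{j+1})$. Since $h_0=h_N=0$, one of the increments $h_{i+1}-h_i$, $0\le i<N$, is nonpositive. Hence $h_1\le2\sum_{j<i}\eta_j$, and $d(q_0,q_1)\le d(q_0,q_N)/N+h_1$.
\end{proof}

The next lemma is a survival estimate for the simple random walk. Its recursion occurs in Suzuki's work on Chatterjea mappings \cite{Suz}. The use of random walks for rates of asymptotic regularity comes from the study of the Krasnoselskii--Mann iteration \cite{BB,CSV}.

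\begin{lemma}\label{lem-walk}
Let $A,B\ge0$. Suppose that real numbers $a(n,k)$, $n,k\ge0$, satisfy $a(n,0)=0$, $a(0,k)\le A+Bk$ and
\[
2a(n,k)\le a(n-1,k+1)+a(n,k-1)\qquad(n,k\ge1).
\]
Then $a(n,1)\le B+A/\sqrt{\pi n}$ for all $n\ge1$.
\end{lemma}
\begin{proof}
Put $\omega(n,0)=0$ and $\omega(n,k)=2^{-(2n+k-1)}\sum_{j=n}^{n+k-1}\binom{2n+k-1}{j}$ for $k\ge1$. Then $\omega(0,k)=1$ for $k\ge1$, and by Pascal's rule $\omega$ satisfies the recursion with equality. So does $(n,k)\mapsto k$. Induction on $2n+k$ gives $a(n,k)\le Bk+A\omega(n,k)$. Finally, $\omega(n,1)=4^{-n}\binom{2n}{n}\le1/\sqrt{\pi n}$.
\end{proof}

\subsection{Firmly Nonexpansive Mappings and Property $(P_2)$}

\begin{definition}[\cite{Bru,ALL,ALN}]
Let $C$ be a nonempty subset of a $p$-uniformly convex space $X$. A mapping $T:C\to X$ is \emph{firmly nonexpansive} if, for all $x,y\in C$ and $\lambda\in[0,1)$,
\begin{equation}\label{firm}
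d(Tx,Ty)\le d\big((1-\lambda)x\oplus\lambda Tx,\,(1-\lambda)y\oplus\lambda Ty\big).
\end{equation}
It has \emph{property $(P_2)$} if $d(Tx,Ty)^2\le\ip{xy}{Tx\,Ty}$ for all $x,y\in C$.
\end{definition}

Firmly nonexpansive mappings are nonexpansive. In CAT$(0)$ spaces they have property $(P_2)$, which in turn implies nonexpansivity by \eqref{cs}. In Hilbert spaces the two notions coincide. In a complete CAT$(0)$ space, projections onto closed convex sets and resolvents of proper convex lower semicontinuous functions are firmly nonexpansive. For these facts see \cite[Section 2.2]{ALN}. The \emph{minimal displacement} of $T$ is $\delta(T)=\inf_z d(z,Tz)$.

The following inequality is not new. It is implicit in \cite{ALN} and appears, for points of an orbit, in the proof of \cite[Theorem 3.1]{KLN}.

\begin{lemma}\label{lem-chat}
Let $X$ be a CAT$(0)$ space, let $T_1,T_2:X\to X$ have property $(P_2)$ and let $S=T_2\circ T_1$. Then $2d(Sx,Sx')\le d(x,Sx')+d(Sx,x')$ for all $x,x'\in X$.
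\end{lemma}
\begin{proof}
Let $y=T_1x$ and $y'=T_1x'$. We may assume $y\ne y'$. By $(P_2)$ and additivity,
\begin{align*}
2d(y,y')\,d(Sx,Sx')&\le d(y,y')^2+d(Sx,Sx')^2\le\ip{xx'}{yy'}+\ip{Sx\,Sx'}{yy'}\\
&=\ip{x\,Sx'}{yy'}+\ip{Sx\,x'}{yy'}.
\end{align*}
Now apply \eqref{cs} and divide by $d(y,y')$.
\end{proof}

\section{Asymptotic Regularity}\label{sec-reg}

Throughout this section $S=T_2\circ T_1$ and, given $x_0$,
\[
y_n=T_1x_n,\qquad x_{n+1}=T_2y_n,\qquad D_n=d(x_n,x_{n+1}).
\]
Nonexpansivity gives $\delta(S)\le D_{n+1}\le d(y_n,y_{n+1})\le D_n$, so all the upper bounds below hold for the steps of $(y_n)$ too. It also gives, for every $z$ in the domain of $S$,
\begin{equation}\label{growth}
d(x_0,x_k)\le2d(x_0,z)+k\,d(z,Sz).
\end{equation}

We begin with an explicit bound that requires no fixed point. For a single firmly nonexpansive mapping, convergence of the steps to the minimal displacement goes back to Reich and Shafrir \cite{RS} (see \cite{ALL} for geodesic spaces).

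\begin{theorem}\label{thm-explicit}
Let $X$ be a CAT$(0)$ space and let $T_1,T_2:X\to X$ have property $(P_2)$. If $A,B\ge0$ and $d(x_0,x_k)\le A+Bk$ for all $k$, then $D_n\le B+A/\sqrt{\pi n}$ for all $n\ge1$. In particular, for every $z\in X$,
\[
D_n\le d(z,Sz)+\frac{2d(x_0,z)}{\sqrt{\pi n}},
\]
and $D_n\to\delta(S)$. If $u\in\fix(S)$, $b>0$ and $d(x_0,u)\le b$, then $D_n\le\eps$ for all $n\ge4b^2/(\pi\eps^2)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-chat} with $x=x_{n-1}$ and $x'=x_{n+k-1}$, the numbers $a(n,k)=d(x_n,x_{n+k})$ satisfy the hypotheses of Lemma \ref{lem-walk}. This proves the first assertion. The others follow from \eqref{growth}.
\end{proof}

To find the exact constant we need two finer estimates. The first shows that each step reduces the distance to a fixed point by a definite amount, on average. The second shows that the steps themselves must shrink, because the orbit has to bend.

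\begin{lemma}\label{lem-two}
Let $X$ be a CAT$(0)$ space, let $T_1,T_2:X\to X$ have property $(P_2)$, let $u\in\fix(S)$ and put $r_n=d(x_n,u)$. Then, for $0\le m\le M$,
\begin{align}
(M-m)\,(4D_M^2-3D_m^2)&\le2(r_m^2-r_M^2)+3r_0D_m,\label{radial}\\
(M-m)\,D_M^2&\le r_m\sqrt{2(M-m)(D_m^2-D_M^2)}+r_0D_m.\label{bend}
\end{align}
\end{lemma}
\begin{proof}
Note that $(r_n)$ is nonincreasing. Let $v=T_1u$, so that $T_2v=u$, and define
\[
\rho(x,y)=d(u,x)^2+d(v,y)^2-2\ip{ux}{vy}.
\]
By \eqref{cs}, $\rho\ge0$. Hence, by additivity,
\begin{equation}\label{mixed}
2\ip{xx'}{yy'}=\rho(x,y')+\rho(x',y)-\rho(x,y)-\rho(x',y')\le\rho(x,y')+\rho(x',y).
\end{equation}
Property $(P_2)$, applied to $T_1$ at $u,x$ and to $T_2$ at $v,y$, gives
\begin{equation}\label{loss}
\rho(x,T_1x)\le d(u,x)^2-d(v,T_1x)^2,\qquad\rho(T_2y,y)\le d(v,y)^2-d(u,T_2y)^2.
\end{equation}

Start a second orbit at $w_m=\md(x_m,x_{m+1})$, setting $z_n=T_1w_n$ and $w_{n+1}=T_2z_n$ for $n\ge m$. By nonexpansivity, for $n\ge m$ the distances $d(x_n,w_n)$, $d(w_n,x_{n+1})$, $d(y_n,z_n)$ and $d(z_n,y_{n+1})$ are at most $D_m/2$. Consider the identities
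\begin{align*}
\ip{w_nx_{n+1}}{y_nz_n}&=\ip{x_nx_{n+1}}{y_ny_{n+1}}-\ip{x_nw_n}{y_ny_{n+1}}-\ip{w_nx_{n+1}}{z_ny_{n+1}},\\
\ip{x_{n+1}w_{n+1}}{z_ny_{n+1}}&=\ip{x_{n+1}x_{n+2}}{y_ny_{n+1}}-\ip{x_{n+1}x_{n+2}}{y_nz_n}-\ip{w_{n+1}x_{n+2}}{z_ny_{n+1}}.
\end{align*}
In each line, the first product on the right is at least $D_{n+1}^2$, by $(P_2)$ for $T_1$ and for $T_2$ respectively. By \eqref{cs}, the other two are at most $D_m^2/2$ and $D_m^2/4$. So both left-hand sides are at least $D_{n+1}^2-\frac34D_m^2$. Bounding them from above by \eqref{mixed} and then using \eqref{loss}, we obtain
\begin{align*}
4D_{n+1}^2-3D_m^2&\le\rho(w_n,z_n)+\rho(x_{n+1},y_n)+\rho(x_{n+1},y_{n+1})+\rho(w_{n+1},z_n)\\
&\le E_n-E_{n+1},
\end{align*}
where $E_n=d(u,w_n)^2+d(v,y_n)^2$. Balls are convex, so $E_m\le2r_m^2$. Moreover, $d(u,w_M)\ge r_M-D_m/2$ and $d(v,y_M)\ge r_{M+1}\ge r_M-D_m$, whence $E_M\ge2r_M^2-3r_MD_m$. Summing over $m\le n<M$ proves \eqref{radial}.

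For \eqref{bend}, let $\mu_n=\md(x_n,x_{n+2})$ and $\eta_n=d(x_{n+1},\mu_n)$. Lemma \ref{lem-chat}, applied to $x_n$ and $x_{n+1}$, gives $d(x_n,x_{n+2})\ge2D_{n+1}$. Thus \eqref{puc} with $p=c=2$ yields
\[
\eta_n^2\le\tfrac12(D_n^2-D_{n+1}^2),\qquad d(u,\mu_n)^2\le\tfrac12(r_n^2+r_{n+2}^2)-D_{n+1}^2.
\]
By the triangle inequality, $d(u,\mu_n)^2\ge r_{n+1}^2-2r_{n+1}\eta_n$. Therefore
\[
D_{n+1}^2\le2r_{n+1}\eta_n+\tfrac12(r_n^2-2r_{n+1}^2+r_{n+2}^2).
\]
Sum over $m\le n<M$. The second terms on the right add up to at most $\frac12(r_m^2-r_{m+1}^2)\le r_0D_m$. By the Cauchy--Schwarz inequality, $\sum\eta_n\le\sqrt{(M-m)(D_m^2-D_M^2)/2}$. This proves \eqref{bend}.
\end{proof}

Let $W_n$ be the supremum of $D_n$ over all CAT$(0)$ spaces, all pairs of self-mappings with property $(P_2)$, and all starting points within distance $1$ of some fixed point of $S$. By rescaling the metric, the best bound for $D_n$ under the assumption $d(x_0,u)\le b$ is $bW_n$. We can now prove our main result.

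\begin{theorem}\label{thm-main}
Let $X$ be a CAT$(0)$ space, let $T_1,T_2:X\to X$ have property $(P_2)$ and let $u\in\fix(S)$.
\begin{itemize}
\item[(i)] $\sum_{n=0}^\infty D_n^2\le222\,d(x_0,u)^2$. In particular, $D_n=o(1/\sqrt n)$.
\item[(ii)] $D_n\le W_n\,d(x_0,u)$, where
\[
\lim_{n\to\infty}\sqrt n\,W_n=\sqrt{2/e}.
\]
The limit is the same if the supremum defining $W_n$ is restricted to linear mappings of the Euclidean plane.
\end{itemize}
\end{theorem}
\begin{proof}
(i) Let $m_0=0$. As long as $D_{m_k}>0$, let $m_{k+1}$ be the least $n>m_k$ with $D_n^2<\frac78D_{m_k}^2$. It exists by Theorem \ref{thm-explicit}. For $m=m_k$ and $M=m_{k+1}-1$ we have $4D_M^2-3D_m^2\ge D_m^2/2$, so \eqref{radial} gives
\[
\sum_{m_k\le n<m_{k+1}}D_n^2\le(m_{k+1}-m_k)D_{m_k}^2\le D_{m_k}^2+4(r_{m_k}^2-r_{m_{k+1}}^2)+6r_0D_{m_k}.
\]
Since $D_{m_k}\le2r_0(7/8)^{k/2}$, the sum over $k$ is at most
\[
\Big(32+4+\frac{12}{1-\sqrt{7/8}}\Big)r_0^2\le222\,r_0^2.
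\]
As $(D_n)$ is nonincreasing, it follows that $nD_n^2\to0$.

(ii) For the lower bound we use the scaled rotations that are known to be extremal for the proximal point algorithm \cite{GY}. Let $X=\C$, $x_0=1$, $u=0$ and $T_1z=T_2z=\zeta z$, where $\zeta=e^{i\theta}\cos\theta=(1+e^{2i\theta})/2$. These mappings are firmly nonexpansive. With $\sin^2\theta=1/(2n)$,
\begin{equation}\label{rot}
n\,|\zeta|^{4n}\,|1-\zeta^2|^2=n\cos^{4n}\!\theta\,\sin^2\theta\,(1+3\cos^2\theta)\longrightarrow 2/e.
\end{equation}
The left-hand side is $nD_n^2$, so $\liminf nW_n^2\ge2/e$.

Let $\gamma=\limsup nW_n^2$, which is finite by Theorem \ref{thm-explicit}. For each $n$ in a suitable infinite set, choose a space, mappings and an orbit with $r_0\le1$, in such a way that $nD_n^2\to\gamma$. Using the orbit chosen for $n$, define
\[
f_n(t)=nD_{\lceil nt\rceil}^2,\qquad g_n(t)=r_{\lceil nt\rceil}^2\qquad(0<t\le1).
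\]
These functions are nonincreasing, $g_n\le1$, and $f_n(t)\le4/(\pi t)$ by Theorem \ref{thm-explicit}. By Helly's selection theorem, along a subsequence they converge pointwise on $(0,1]$ to nonincreasing functions $f$ and $g$. Here $f\ge f(1)=\gamma>0$ and $0\le g\le1$.

Fix $0<s<t\le1$ and apply Lemma \ref{lem-two} with $m=\lceil ns\rceil$ and $M=\lceil nt\rceil$. The terms $r_0D_m$ tend to $0$, so in the limit
\[
(t-s)\big(4f(t)-3f(s)\big)\le2\big(g(s)-g(t)\big),\qquad(t-s)f(t)^2\le2g(s)\big(f(s)-f(t)\big).
\]
Divide by $t-s$ and let $s\uparrow t$ at a point where $f$ and $g$ are differentiable. This gives
\begin{equation}\label{ode}
f\le-2g'\quad\text{and}\quad f^2\le-2gf'\quad\text{almost everywhere.}
\end{equation}

Recall that a nonincreasing function $h$ satisfies $h(t)-h(s)\le\int_s^th'$ for $s<t$. Hence $f$ is integrable and
\[
0\le g(t)\le G(t):=1-\frac12\int_0^tf.
\]
Since $G$ is strictly decreasing, it is positive on $[0,1)$. By \eqref{ode}, $(\log f)'\le-f/(2G)=(\log G)'$ almost everywhere. As $\log f$ is nonincreasing and $\log G$ is locally absolutely continuous on $[0,1)$, the quotient $f/G$ is nonincreasing on $(0,1)$. Fix $t\in(0,1)$ and put $\kappa=f(t)/G(t)$. Then $(\log G)'\le-\kappa/2$ almost everywhere on $(0,t)$, so
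\[
\gamma\le f(t)=\kappa G(t)\le\kappa e^{-\kappa t/2}\le\frac2{et}.
\]
Letting $t\to1$, we get $\gamma\le2/e$.
\end{proof}

Although these results fail for cyclic compositions of three mappings \cite{LP}, they apply to averages of any number of mappings. For $r=2$, the reduction to a product space used below is due to Sipo\c{s} \cite{Sip1}.

\begin{corollary}
Let $X$ be a complete CAT$(0)$ space, let $T_1,\dots,T_r:X\to X$ have property $(P_2)$ and let $\lambda_1,\dots,\lambda_r>0$ have sum $1$. Define $Vx=\argmin_z\sum_i\lambda_id(z,T_ix)^2$. If $u\in\fix(V)$, then for every $x\in X$
\[
d(V^nx,V^{n+1}x)\le W_n\,d(x,u)\quad\text{and}\quad\sum_{n=0}^\infty d(V^nx,V^{n+1}x)^2\le222\,d(x,u)^2.
\]
\end{corollary}
\begin{proof}
With the metric $(\sum_i\lambda_id(\cdot,\cdot)^2)^{1/2}$, the product $X^r$ is a complete CAT$(0)$ space. Its diagonal is closed, convex and isometric to $X$. Both $T_1\times\dots\times T_r$ and the projection onto the diagonal have property $(P_2)$, and their composition acts on the diagonal as $V$.
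\end{proof}

We turn to bounds that involve only information on $T_1$ and $T_2$ separately. In Hilbert spaces, the inequality between minimal displacements below was proved in \cite{BM}.

\begin{theorem}\label{thm-sep}
Let $X$ be a CAT$(0)$ space and let $T_1,T_2:X\to X$ have property $(P_2)$. Given $u_1,u_2\in X$, put $v_i=T_iu_i$ and $\alpha=d(u_1,v_1)+d(u_2,v_2)$. Then, for $n\ge1$,
\[
D_n\le\alpha+\frac{d(v_1,v_2)+\alpha}{(\pi n)^{1/4}}+\frac{2d(x_0,v_1)}{(\pi n)^{1/2}}.
\]
Consequently, $\lim D_n=\delta(S)\le\delta(T_1)+\delta(T_2)$. If both mappings have fixed points, then $D_n=O(n^{-1/4})$.
\end{theorem}
\begin{proof}
Let $\alpha_i=d(u_i,v_i)$, $\ell=d(v_1,v_2)$ and $s_n=d(x_n,v_1)$. Property $(P_2)$ at $x,u_i$, together with $d(u_i,T_ix)\le d(v_i,T_ix)+\alpha_i$, gives
\begin{equation}\label{sep}
d(T_ix,v_i)^2\le d(x,v_i)^2-d(x,T_ix)^2+2\alpha_id(T_ix,v_i).
\end{equation}
Applying \eqref{cs} to $\ip{y_nx_{n+1}}{v_1v_2}$ and then \eqref{sep} with $i=2$, we get
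\begin{align*}
s_{n+1}^2-d(y_n,v_1)^2&\le d(x_{n+1},v_2)^2-d(y_n,v_2)^2+2\ell\,d(y_n,x_{n+1})\\
&\le\ell^2+2\alpha_2d(x_{n+1},v_2).
\end{align*}
By \eqref{sep} with $i=1$, $d(y_n,v_1)^2\le s_n^2+2\alpha_1d(y_n,v_1)$. Nonexpansivity gives $d(y_n,v_1)\le s_n+\alpha_1$ and $d(x_{n+1},v_2)\le d(y_n,u_2)\le s_n+\alpha+\ell$. Altogether,
\[
s_{n+1}^2\le(s_n+\alpha)^2+(\ell+\alpha)^2,
\]
and by induction $s_k\le s_0+k\alpha+(\ell+\alpha)\sqrt k$. Let $\tau=(\pi n)^{1/4}$. Since $\sqrt k\le\tau/2+k/(2\tau)$, Theorem \ref{thm-explicit} applies with $A=2s_0+(\ell+\alpha)\tau/2$ and $B=\alpha+(\ell+\alpha)/(2\tau)$. This gives the stated bound.
\end{proof}

\begin{example}
The exponent $1/4$ in this bound is optimal, even in the Euclidean space $\C\times\R$. Take $\theta$ and $\zeta$ as in \eqref{rot}, and let $R=(2n)^{1/4}$, $u_1=(R,-2)$ and $u_2=(R,1)$. Define $T_iu_i=u_i$ and
\[
T_1(z,0)=(\zeta z,-1),\qquad T_2(z,-1)=(\zeta z,0)\qquad(|z|\le R).
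\]
Note that $\operatorname{Re}((1-\zeta)\bar\zeta)=0$ and $|1-\zeta|=R^{-2}$. Thus the inner product of $(x-T_ix)-(x'-T_ix')$ with $T_ix-T_ix'$ vanishes when $x$ and $x'$ both lie in the disc on which $T_i$ is defined. When $x'=u_i$ and $x$ is the point of that disc with first coordinate $z$, it equals $1-R\operatorname{Re}((1-\zeta)z)\ge0$. So $2T_i-I$ is nonexpansive, and by Kirszbraun's theorem $T_i$ has a firmly nonexpansive extension to the whole space. For $x_0=(R,0)$ we have $d(x_0,u_1)=2$ and $d(u_1,u_2)=3$, while by \eqref{rot}
\[
D_n=R\,|\zeta|^{2n}|1-\zeta^2|\sim2^{3/4}e^{-1/2}n^{-1/4}.
\]
\end{example}

We now leave the CAT$(0)$ setting. Since \eqref{cs} is no longer available, we follow the midpoints of consecutive iterates and show that they form an almost straight polygon.

\begin{theorem}\label{thm-bus}
Let $X$ be a Busemann convex $p$-uniformly convex space with parameter $c$. Let $C_1,C_2\subseteq X$, let $T_1:C_1\to C_2$ and $T_2:C_2\to C_1$ be firmly nonexpansive, and let $x_0\in C_1$. Then $D_n\to\delta(S)$. Suppose moreover that $d(x_0,x_k)\le2b$ for all $k$, as happens when $d(x_0,u)\le b$ for some $u\in\fix(S)$. Then
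\[
D_n\le\eps\quad\text{for all }n\ge2\Big(1+\frac{16^p}c\Big)\Big(\frac{6b}\eps\Big)^p.
\]
\end{theorem}
\begin{proof}
Put $z_{2n}=x_n$, $z_{2n+1}=y_n$, $e_k=d(z_k,z_{k+2})$ and $q_k=\md(z_k,z_{k+1})$. The sequence $(e_k)$ is nonincreasing and $e_{2n}=D_n$. By \eqref{bus}, and by \eqref{firm} with $\lambda=1/2$,
\[
d(q_k,q_{k+1})\le e_k/2,\qquad d(q_k,q_{k+2})\ge e_{k+1}.
\]
It follows that $d(q_k,q_{k+1})\ge e_{k+1}/2$. By Lemma \ref{lem-mid}, the numbers $\eta_k=d(q_{k+1},\md(q_k,q_{k+2}))$ satisfy
\[
(2\eta_k)^p\le\frac2c\,(e_k^p-e_{k+1}^p).
\]
Let $L\ge1$ be an integer. By \eqref{bus} and nonexpansivity, $d(q_{2n},q_{2n+2L})\le d(x_0,x_L)$. Lemma \ref{lem-landau}, applied to $q_{2n},\dots,q_{2n+2L}$, and H\"older's inequality now give
\begin{equation}\label{block}
D_{n+L}\le2d(q_{2n},q_{2n+1})\le\frac{d(x_0,x_L)}L+4\Big(\frac{L^{p-1}}c\,(D_n^p-D_{n+L}^p)\Big)^{1/p}.
\end{equation}
Letting $n\to\infty$, we get $\lim D_n\le d(x_0,x_L)/L$ for every $L$. By \eqref{growth}, $\lim D_n=\delta(S)$.

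For the rate, let $0<\sigma<2b$ and $L=\lceil4b/\sigma\rceil\le6b/\sigma$. If $D_{n+L}>\sigma$, then \eqref{block} implies
\[
D_n^p-D_{n+L}^p>c\,(\sigma/8)^pL^{1-p}.
\]
Hence $D_m\le2\sigma$ forces $D_{m+JL}\le\sigma$ for $J=\lceil16^pL^{p-1}/c\rceil$. Here $JL\le(1+16^p/c)(6b/\sigma)^p$. Since $D_0\le2b$, we may assume $\eps<2b$. Choose $j\ge0$ with $2^j\eps<2b\le2^{j+1}\eps$, apply the above successively to $\sigma=2^j\eps,\dots,2\eps,\eps$, and sum the geometric series.
\end{proof}

The next two examples show that the exponent cannot be improved and that Busemann convexity cannot be omitted from Theorem \ref{thm-bus}.

\begin{example}
Let $p\ge2$ and $n\ge2$. Choose $a\in\C$ with $|a|^p=1-1/n$ and $|1-a^2|^p=1/n$. This is possible because $1-|a|^2\le1/n\le n^{-1/p}\le1+|a|^2$. On $\C^2$ consider the norms
\[
N_1(s,t)=(|s|^p+|t-as|^p)^{1/p},\qquad N_2(s,t)=N_1(t,s),\qquad\|\cdot\|=\max\{N_1,N_2\}.
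\]
Each $N_i$ is isometric to the complex $\ell_p^2$ norm. By Clarkson's inequality and convexity, it satisfies \eqref{puc} with a parameter $c_p$ depending only on $p$. Since $\|\cdot\|\le5N_i$, the norm $\|\cdot\|$ satisfies \eqref{puc} with parameter $5^{-p}c_p$, which does not depend on $n$.

As $\|(1,a)\|=\|(a,1)\|=1$, the linear projections $T_1(s,t)=(s,as)$ and $T_2(s,t)=(at,t)$ have norm one. They are firmly nonexpansive because $T_i((1-\lambda)w+\lambda T_iw)=T_iw$. For $x_0=(a,1)$ and $u=0$ we have $\|x_0-u\|=1$ and $Sx_0=a^2x_0$. Therefore
\[
D_n=(1-1/n)^{2n/p}\,n^{-1/p}\ge n^{-1/p}/4.
\]
\end{example}

\begin{example}\label{ex-sphere}
In the unit sphere $\mathbb S^3\subset\C^2$, let $X$ be the closed ball of radius $\pi/8$ about $u=(1,0)$. It is a CAT$(1)$ space of diameter less than $\pi/2$, hence $2$-uniformly convex \cite{Oht}. Let $\theta=\pi/16$, and let $C_1,C_2\subset X$ be the closed balls of radius $\theta$ about $u$ and $(e^{i\theta},0)$. Define $T_1:C_1\to C_2$ and $T_2:C_2\to C_1$ by
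\[
T_1(s,t)=(e^{i\theta}s,e^{i\theta}t),\qquad T_2(s,t)=(e^{-i\theta}s,e^{i\theta}t).
\]
The curves $\lambda\mapsto(e^{\pm i\lambda\theta}s,e^{i\lambda\theta}t)$ are geodesics, and for fixed $\lambda$ these formulas define isometries. So both mappings satisfy \eqref{firm} with equality. However, $S(s,t)=(s,e^{2i\theta}t)$ is a rotation that fixes $u$, and $D_n=D_0>0$ whenever $x_0$ has nonzero second coordinate.
\end{example}

\section{Convergence Results}\label{sec-conv}

In this section the mappings may be evaluated inexactly. We consider sequences such that
\begin{equation}\label{inexact}
d(y_n,T_1x_n)\le\eps_n,\qquad d(x_{n+1},T_2y_n)\le\eps_n',\qquad\sum_{n=0}^\infty(\eps_n+\eps_n')<\infty.
\end{equation}
Let $t_m=\sum_{n\ge m}(\eps_n+\eps_n')$. As observed in \cite{KLN}, nonexpansivity gives $d(x_{n+1},Sx_n)\le\eps_n+\eps_n'$ and hence
\begin{equation}\label{shadow}
d(x_n,S^{n-m}x_m)\le t_m\qquad(n\ge m).
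\end{equation}

With Theorem \ref{thm-bus} at hand, the asymptotic center argument of \cite[Theorem 4.4]{ALN} carries over to a larger class of spaces, in which no common fixed point is now needed.

\begin{theorem}
Let $X$ be a complete Busemann convex $p$-uniformly convex space, let $T_1,T_2:X\to X$ be firmly nonexpansive, and let $(x_n)$ and $(y_n)$ satisfy \eqref{inexact}. Then $d(x_n,x_{n+1})\to\delta(S)$, and the following hold.
\begin{itemize}
\item[(i)] If $\fix(S)=\emptyset$, then both sequences are unbounded.
\item[(ii)] If $\fix(S)\ne\emptyset$, then $(x_n)$ $\Delta$-converges to some $u\in\fix(S)$ and $(y_n)$ $\Delta$-converges to $T_1u$. Both converge strongly if $T_1(X)$ or $T_2(X)$ is boundedly compact.
\end{itemize}
\end{theorem}
\begin{proof}
By \eqref{shadow}, $d(x_n,x_{n+1})$ differs by at most $2t_m$ from the corresponding step of the exact orbit of $x_m$. The first assertion therefore follows from Theorem \ref{thm-bus}.

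(i) If one of the sequences is bounded, then so is the other, and so is $(S^nx_0)$. By Theorem \ref{thm-bus}, $\delta(S)=0$, whence $d(x_n,Sx_n)\to0$. If $w$ is the asymptotic center of a subsequence $(x_{n_k})$, then $\limsup d(Sw,x_{n_k})\le\limsup d(w,x_{n_k})$. By uniqueness, $Sw=w$.

(ii) Let $w\in\fix(S)$. The sequence $d(x_0,w),d(y_0,T_1w),d(x_1,w),\dots$ is nonincreasing up to summable errors, so it has a finite limit $\ell(w)$. Thus $(x_n)$ is bounded. Let $u$ be its asymptotic center and $w$ that of a subsequence. Both are fixed points by the proof of (i). Hence $\ell(w)\le\ell(u)\le\ell(w)$, and $w=u$ by uniqueness. So $(x_n)$ $\Delta$-converges to $u$. For any subsequence $(y_{n_k})$ and any $z\in X$,
\[
\lim d(T_1u,y_{n_k})=\ell(u)\le\limsup d(T_2z,x_{n_k+1})\le\limsup d(z,y_{n_k}),
\]
so $(y_n)$ $\Delta$-converges to $T_1u$. Under the compactness assumption, one of the two sequences has a convergent subsequence. Its limit is the $\Delta$-limit, so $\ell(u)=0$.
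\end{proof}

\begin{remark}
The rates of Section \ref{sec-reg} pass to \eqref{inexact} through \eqref{shadow}. For instance, under the assumptions of Theorem \ref{thm-main},
\[
d(x_n,x_{n+1})\le2t_m+\frac{2(d(x_0,u)+t_0)}{\sqrt{\pi(n-m)}}\qquad(n>m).
\]
\end{remark}

\section{Perspectives}

Theorem \ref{thm-main} identifies $W_n$ only asymptotically. For a given $n$ the explicit bound we have proved is $W_n\le2/\sqrt{\pi n}$, and the exact value is not known to us. We have not tried to optimize the constant $222$.

Two questions remain outside the CAT$(0)$ setting. We do not know whether $\sum D_n^p<\infty$ in Theorem \ref{thm-bus} when $S$ has a fixed point. Also, the mappings in Example \ref{ex-sphere} are defined on convex subsets, so that example does not decide whether Busemann convexity is needed for mappings defined on the whole space.

\section{Conclusions}

For two firmly nonexpansive mappings in a CAT$(0)$ space, the worst-case rate of asymptotic regularity of the composition agrees with the Euclidean one, including its leading constant. The steps converge to the minimal displacement whether or not there is a fixed point. Asymptotic regularity and $\Delta$-convergence persist in Busemann convex $p$-uniformly convex spaces, where the optimal order is $n^{-1/p}$.

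\begin{thebibliography}{99}
\small
\bibitem{ALL} D. Ariza-Ruiz, L. Leu\c{s}tean, G. L\'opez-Acedo, Firmly nonexpansive mappings in classes of geodesic spaces, Trans. Amer. Math. Soc. 366 (2014).
\bibitem{ALN} D. Ariza-Ruiz, G. L\'opez-Acedo, A. Nicolae, The asymptotic behavior of the composition of firmly nonexpansive mappings, J. Optim. Theory Appl. 167 (2015). Numbering as in arXiv:1411.6779.
\bibitem{BB} J.-B. Baillon, R. E. Bruck, The rate of asymptotic regularity is $O(1/\sqrt n)$, Lecture Notes in Pure and Appl. Math. 178, Dekker, 1996.
\bibitem{Ban} S. Banert, Backward--backward splitting in Hadamard spaces, J. Math. Anal. Appl. 414 (2014).
\bibitem{Bau} H. H. Bauschke, The composition of projections onto closed convex sets in Hilbert space is asymptotically regular, Proc. Amer. Math. Soc. 131 (2003).
\bibitem{BM} H. H. Bauschke, W. M. Moursi, The magnitude of the minimal displacement vector for compositions and convex combinations of firmly nonexpansive mappings, arXiv:1712.00487.
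\bibitem{BN} I. D. Berg, I. G. Nikolaev, Quasilinearization and curvature of Aleksandrov spaces, Geom. Dedicata 133 (2008).
\bibitem{BH} M. R. Bridson, A. Haefliger, Metric Spaces of Non-Positive Curvature, Springer, 1999.
\bibitem{Bru} R. E. Bruck, Nonexpansive projections on subsets of Banach spaces, Pacific J. Math. 47 (1973).
\bibitem{BR} R. E. Bruck, S. Reich, Nonexpansive projections and resolvents of accretive operators in Banach spaces, Houston J. Math. 3 (1977).
\bibitem{CSV} R. Cominetti, J. A. Soto, J. Vaisman, On the rate of convergence of Krasnosel'ski\u{\i}--Mann iterations and their connection with sums of Bernoullis, Israel J. Math. 199 (2014).
\bibitem{GY} G. Gu, J. Yang, Tight sublinear convergence rate of the proximal point algorithm for maximal monotone inclusion problems, SIAM J. Optim. 30 (2020).
\bibitem{Koh} U. Kohlenbach, A polynomial rate of asymptotic regularity for compositions of projections in Hilbert space, Found. Comput. Math. 19 (2019).
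\bibitem{KLN} U. Kohlenbach, G. L\'opez-Acedo, A. Nicolae, Quantitative asymptotic regularity results for the composition of two mappings, Optimization 66 (2017); arXiv:1512.05810.
\bibitem{LP} A. Lytchak, A. Petrunin, Cyclic projections in Hadamard spaces, J. Optim. Theory Appl. 194 (2022); arXiv:2104.09026.
\bibitem{NS} A. Naor, L. Silberman, Poincar\'e inequalities, embeddings, and wild groups, Compos. Math. 147 (2011).
\bibitem{Oht} S. Ohta, Convexities of metric spaces, Geom. Dedicata 125 (2007).
\bibitem{RS} S. Reich, I. Shafrir, The asymptotic behavior of firmly nonexpansive mappings, Proc. Amer. Math. Soc. 101 (1987).
\bibitem{Sip1} A. Sipo\c{s}, The asymptotic behaviour of convex combinations of firmly nonexpansive mappings, arXiv:1802.08476.
\bibitem{Sip2} A. Sipo\c{s}, Quantitative inconsistent feasibility for averaged mappings, arXiv:2001.01513.
\bibitem{Suz} T. Suzuki, Fixed point theorems for a new nonlinear mapping similar to a nonspreading mapping, Fixed Point Theory Appl. 2014:47.
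\end{thebibliography}

\end{document}
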